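\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\db}{\bar\partial}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Optimal conditions on the tension field]{The optimal integrability of the tension field for approximate harmonic maps from surfaces with free boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{u_n\}$ be maps of bounded energy from a compact Riemann surface to a closed Riemannian manifold $N$, with free boundary on a submanifold $K$ and with tension fields bounded in $L\log^\alpha L$. If the bubble trees have at most $m$ generations, we prove the energy identity for $\alpha>3^{m-1}$ and the no neck property for $\alpha>2\cdot3^{m-1}$. For one fixed pair $(N,K)$ and every $m$, both statements fail at the endpoint. Consequently, a bound in an Orlicz class guarantees either property for general targets exactly when the class lies in every $L\log^\alpha L$. The results are also new for closed surfaces.
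\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a compact connected Riemann surface whose boundary is smooth and may be empty. Let $(N,h)$ be a closed Riemannian manifold, isometrically embedded in $\R^\ell$, and let $K\subset N$ be a closed submanifold. A map $u\in W^{1,2}(M,N)$ has energy
\[
E(u)=\frac12\int_M|\nabla u|^2\,dvol .
\]
We say that $u$ has \emph{tension field} $\tau(u)\in L^1(M,u^*TN)$ and \emph{free boundary on $K$} if $u(\partial M)\subset K$ a.e.\ and
\begin{equation}\label{eq:weak}
-\int_M\nabla u\cdot\nabla\varphi\,dvol=\int_M\tau(u)\cdot\varphi\,dvol
\end{equation}
for all $\varphi\in W^{1,2}\cap L^\infty(M,\R^\ell)$ with $\varphi\in T_uN$ in $M$ and $\varphi\in T_uK$ on $\partial M$. For smooth maps, $\tau(u)$ is the tangential part of $\Delta u$, and the normal derivative of $u$ along $\partial M$ is orthogonal to $K$.

A sequence of such maps may concentrate energy at points, where rescaling produces harmonic spheres and harmonic disks with free boundary, called bubbles. The \emph{energy identity} says that the bubbles account for all of the lost energy. The \emph{no neck property} says that their images and the image of the limit map form a connected set. This paper determines how much integrability of the tension fields these two properties require.

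For closed $M$, the theory began with Sacks--Uhlenbeck \cite{SU}. Both properties hold for harmonic maps \cite{Jo,Pa} and for tension fields bounded in $L^2$ \cite{Qi,DT,Wa1,QT,LW}. An $L^1$ bound is not enough \cite{Pa}. Li--Zhu \cite{LZ2} treated $L^p$ with $p\ge\frac65$, and Wang--Wei--Zhang \cite{WWZ} reached every $p>1$. C.~Wang \cite{Wa2} then proved the energy identity under a Morrey bound $\int_{D_r(x)}|\tau(u_n)|\le Cr^\delta$, $\delta>0$, and the no neck property if the tension fields are also uniformly integrable in $L\log L$. Under a bound in $L\log L$ alone, the bubble tree exists \cite{Zh}. For round spheres as targets, the energy identity then holds, although a neck may appear \cite{LZ1}. For general targets, Lamm--Sharp \cite{LS} obtained the energy identity in $L\log L$ with an additional hypothesis on the Hopf differentials.

For the free boundary problem, Jost--Liu--Zhu \cite[Theorem 1.1]{JLZ} proved both properties for tension fields bounded in $L^2$. See \cite{HW} for other boundary conditions.

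We shall work with the condition
\begin{equation}\label{eq:morrey}
\sup_n\ \sup_{x\in M,\ 0<r\le1/2}\ |\log r|^{\alpha}\int_{D^M_r(x)}|\tau(u_n)|\,dvol<\infty ,
\end{equation}
where $D_r^M(x)$ is a geodesic disk. It follows from a bound in $L\log^\alpha L$, that is, a bound on $\int_M|\tau(u_n)|\log^\alpha(2+|\tau(u_n)|)$; one splits the integral at the level $|\tau(u_n)|=1/r$.

The right value of $\alpha$ depends on the bubble tree. As usual, the tree includes constant components at the scales where branches separate from each other or from $\partial M$. Its number of \emph{generations} is the largest number of components on a branch, not counting the limit map. Section \ref{sec:neck} gives the precise definition. Our first main result is the following.

\begin{thm}\label{thm:main}
Let $u_n\in W^{1,2}(M,N)$ have free boundary on $K$, satisfy $E(u_n)\le\Lambda$, and satisfy \eqref{eq:morrey} for some $\alpha>1$. Then a subsequence converges to a map $u_0\in W^{1,2}(M,N)$, in $W^{1,2}\cap C^0$ on compact sets outside a finite set $\mathcal S$. It has finitely many bubbles $w^1,\dots,w^l$, each a harmonic sphere or a harmonic disk with free boundary on $K$. Its bubble trees have at most $C(N,K)\Lambda$ generations. If $m\ge1$ is any upper bound for the number of generations, then:
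\begin{itemize}
\item[(1)] \textbf{Energy identity:} if $\alpha>3^{m-1}$, then
\[
\lim_{n\to\infty}E(u_n)=E(u_0)+\sum_{i=1}^lE(w^i).
\]
\item[(2)] \textbf{No neck property:} if $\alpha>2\cdot3^{m-1}$, then $u_0$ is continuous, and the union of the images of $u_0,w^1,\dots,w^l$ is connected.
\end{itemize}
If $\tau(u_n)$ converges weakly in $L^1$, then $u_0$ has the limit as its tension field and has free boundary on $K$.
\end{thm}

Bounds in $L^p$, $p>1$, and the Morrey bound above imply \eqref{eq:morrey} for every $\alpha$. Thus Theorem \ref{thm:main} contains the energy identity and the no neck property of \cite{JLZ,WWZ,Wa2}. Neither of its exponents can be lowered, at the boundary or in the interior.

\begin{thm}\label{thm:sharp}
On $N=S^2\times S^2\times T^4$ there is a smooth metric, as close to the standard one in $C^\infty$ as we wish, and a totally geodesic torus $K=T^5\subset N$ with the following property. For every $M$, every $p\in M$ and every $m\ge1$, there are two sequences of smooth maps $M\to N$ with bounded energy and free boundary on $K$. They blow up only at $p$, their bubble trees have $m$ generations, and:
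\begin{itemize}
\item[(1)] the first has tension fields bounded in $L\log^{\alpha}L$ with $\alpha=3^{m-1}$, and violates the energy identity;
\item[(2)] the second has tension fields bounded in $L\log^{\alpha}L$ with $\alpha=2\cdot3^{m-1}$, and violates the no neck property.
\end{itemize}
The bubbles are disks if $p\in\partial M$, and spheres otherwise.
\end{thm}

In particular, the $L\log L$ theorem of \cite{LZ1} does not extend to general targets, and no fixed power of the logarithm repairs it. For bounds on the energy and on the size of the tension field alone, we obtain a complete answer.

\begin{thm}\label{thm:orlicz}
For a nondecreasing function $\psi:[0,\infty)\to(0,\infty)$, the following are equivalent.
\begin{itemize}
\item[(1)] $\psi(t)/\log^\alpha t\to\infty$ as $t\to\infty$, for every $\alpha>0$.
\item[(2)] For all $M,N,K$, every sequence with free boundary on $K$ and
\[
\sup_n\Big(E(u_n)+\int_M|\tau(u_n)|\,\psi(|\tau(u_n)|)\,dvol\Big)<\infty
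\]
has a subsequence which satisfies the energy identity.
\item[(3)] Statement (2) holds with the no neck property in place of the energy identity.
\end{itemize}
\end{thm}

Our targets are smooth, and we make no claim of sharpness among real analytic targets. Special smooth targets have been used for counterexamples in related problems by Topping \cite{To} and Li--Wang \cite{LiW}.

Let us describe the proofs. Under \eqref{eq:morrey} the product $\tau(u)\cdot\nabla u$ need not be integrable, so the Pohozaev identity is unavailable. Following \cite{WWZ}, we compare the Hopf differential with a holomorphic function by means of H\'elein's complex gauge \cite{He}. The loss of a cube root at each step of an induction already occurs in \cite[Proposition 4.1]{WWZ}, where the induction is on the energy. Three further ingredients are needed here. Firstly, we construct the complex gauge across the free boundary, with an error that is linear in the $L^1$ norm of the tension field. Secondly, we follow only two moments of the Hopf differential along the tree, which avoids all logarithmic losses. Thirdly, we show that the cube root really occurs: an explicit harmonic annulus turns a residue $\ve^3$ of the Hopf differential on one bubble into a residue $\ve$ on its parent.

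Section \ref{sec:prelim} collects the results that we quote. Section \ref{sec:reg} treats the reflection and the small energy estimate. Section \ref{sec:basic} contains the estimate for the Hopf differential and a three annuli inequality. Theorem \ref{thm:main} is proved in Section \ref{sec:neck}, and Theorems \ref{thm:sharp} and \ref{thm:orlicz} in Section \ref{sec:sharp}.

\medskip
\noindent\textbf{Notation:} $D_r(x)\subset\C$ is an open disk, $D_r=D_r(0)$, $D=D_1$ and $D^+=D\cap\{\im z\ge0\}$. We fix a smooth radial cut-off $\chi$ that equals $1$ on $D_1$ and $0$ outside $D_2$, and set $\chi_{x,r}(z)=\chi((z-x)/r)$. The dot product on $\C^\ell$ is complex bilinear. We write $\{a,b\}=\partial_1a\,\partial_2b-\partial_2a\,\partial_1b$, and $\mathcal Cf=\frac1{\pi z}*f$ for the Cauchy transform. The Hopf differential of $u$ is $\phi(u)\,dz^2$, where
\[
\phi(u)=(\partial_1u-i\partial_2u)\cdot(\partial_1u-i\partial_2u).
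\]
Finally, we use the weak $L^2$ norm
\[
\|X\|_{*,U}=\sup_{Z\subset U,\ |Z|>0}|Z|^{-1/2}\int_Z|X|\ \le\ \|X\|_{L^2(U)} .
\]

\section{Preliminary results}\label{sec:prelim}

We begin with the Coulomb gauge for antisymmetric potentials.

\begin{lem}[{\cite[Lemma A.3]{Ri}}]\label{lem:gauge}
There are $\epsilon,C>0$, depending only on $\ell$, with the following property. If $\Omega\in L^2(D,so(\ell)\otimes\R^2)$ and $\|\Omega\|_{L^2}\le\epsilon$, then there exist $S\in W^{1,2}(D,SO(\ell))$ and $\xi\in W^{1,2}(D,so(\ell))$ such that
\[
\nabla S+S\Omega=(\nabla^\perp\xi)S,\qquad\|\nabla S\|_{L^2}+\|\nabla\xi\|_{L^2}\le C\|\Omega\|_{L^2}.
\]
\end{lem}

Next is a standard form of compensated compactness.

\begin{lem}\label{lem:jac}
Let $a,v\in W^{1,2}\cap L^\infty(D)$ and $b\in W^{1,2}(D)$, with $a=0$ outside $D_{3/4}$. Then
\[
\Big|\int_Da\{b,v\}\Big|\le C\|\nabla a\|_{L^2(D)}\|\nabla b\|_{L^2(D)}\|\nabla v\|_{*,D}.
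\]
\end{lem}

\begin{proof}
Subtract from $v$ its mean, and multiply by a function in $C_c^\infty(D)$ that equals $1$ on $D_{3/4}$. By the Sobolev--Poincar\'e inequality, the result $v_0$ satisfies $\|v_0\|_{BMO}\le C\|\nabla v_0\|_{*,\C}\le C\|\nabla v\|_{*,D}$. The integral equals $\int v_0\{a,b\}$. After extending $b$ to $\C$, the Hardy norm of $\{a,b\}$ is at most $C\|\nabla a\|_{L^2}\|\nabla b\|_{L^2}$ by \cite{CLMS}. Now use the duality of the Hardy space and $BMO$ \cite{FS}.
\end{proof}

Finally, we recall the regularity of weakly harmonic maps.

\begin{thm}[\cite{He,GJ,Sc}; see also \cite{JLZ}]\label{thm:reg}
A map $u\in W^{1,2}(M,N)$ with free boundary on $K$ and $\tau(u)=0$ is smooth up to the boundary.
\end{thm}

\section{Regularity at the free boundary}\label{sec:reg}

In a conformal chart, write $\tau(u)\,dvol=f\,dx$. Then \eqref{eq:weak} holds for the flat metric with $f$ in place of $\tau(u)$. In the \emph{interior case} the chart is $D$. In the \emph{boundary case} it is $D^+$, and we extend $u$ and $f$ to $D$ as even functions: $u(\bar z)=u(z)$, $f(\bar z)=f(z)$. In both cases we set $f=0$ outside $D$ and assume that
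\[
\kappa(r):=\sup_{x}\int_0^r\|f\|_{L^1(D_s(x))}\frac{ds}s\longrightarrow0\qquad\text{as }r\to0 .
\]
In this section and the next, constants depend only on $N$ and $K$ unless stated otherwise. All estimates are invariant under scaling.

We first reflect the equation. The idea is from \cite{GJ,Sc}, and the form below is a variant of \cite[Proposition 3.3]{JLZ} which also keeps track of the Hopf differential.

\begin{lem}\label{lem:reflect}
Let $U\subset D$ be open. If we are in the boundary case and $U$ meets $\R$, put $d=\|\dist(u,K)\|_{L^\infty(U)}$; otherwise put $d=0$. If $d\le d_0(N,K)$, there exist a map $\widehat u$ and a matrix field $Q$, both in $W^{1,2}\cap L^\infty(U)$, a potential $\Omega\in L^2(U,so(\ell)\otimes\R^2)$, and $\widehat f\in L^1(U,\R^\ell)$ such that $X=Q\nabla\widehat u$ and $G=X_1-iX_2$ satisfy
\begin{gather}
\dv X=\Omega\cdot X+\widehat f,\qquad2\db G=(\Omega_1+i\Omega_2)G+\widehat f,\label{eq:sys}\\
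|X|=|\nabla u|,\qquad G\cdot G=\phi(u),\qquad|\widehat f|=|f|,\notag\\
|\Omega|+|\nabla Q|\le C|\nabla u|,\qquad|\widehat u-u|+|Q-I|\le Cd\le\tfrac12 .\notag
\end{gather}
\end{lem}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $T_uN$, and let $\Omega^0=(\nabla\Pi)\Pi-\Pi\nabla\Pi$, which is antisymmetric. Since $\Pi(\nabla\Pi)\Pi=0$, we have $\Omega^0_a\partial_bu=(\partial_a\Pi)\partial_bu$. This is the second fundamental form of $N$ evaluated on $\partial_au$ and $\partial_bu$, so it is symmetric in $a,b$. Using $\Pi\varphi$ in \eqref{eq:weak} gives
\begin{equation}\label{eq:amb}
-\int\nabla u\cdot\nabla\varphi=\int(\Omega^0\cdot\nabla u+f)\cdot\varphi
\end{equation}
on the chart, for all compactly supported $\varphi\in W^{1,2}\cap L^\infty$ that are tangent to $K$ on the free boundary. Given the first equation in \eqref{eq:sys}, the second is equivalent to
\begin{equation}\label{eq:curl}
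\curl X=\Omega_1X_2-\Omega_2X_1 .
\end{equation}
Hence $(\widehat u,Q,\Omega,\widehat f)=(u,I,\Omega^0,f)$ works if $U$ does not meet a free boundary.

Otherwise, let $\pi$ be the nearest point projection onto $K$ in $\R^\ell$. Put $\sigma(y)=2\pi(y)-y$ and $J=d\sigma(\pi(u))$. Then $J$ is the orthogonal reflection in $T_{\pi(u)}K$, and $|d\sigma(u)-J|\le Cd$. Keep the above data on the upper half of $U$. On the lower half, set
\[
\widehat u=\sigma(u),\qquad Q=J\,d\sigma(u)^{-1},\qquad\Omega=(\nabla J)J+J\Omega^0J,\qquad\widehat f=Jf .
\]
There $X=J\nabla u$, and $\Omega$ is antisymmetric because $J=J^T=J^{-1}$. The traces of $\widehat u$ and $Q$ from the two sides agree. So these fields belong to $W^{1,2}(U)$, and the pointwise assertions hold.

The distribution $\curl(Q\nabla\widehat u)=\{Q,\widehat u\}$ is an $L^1$ function. Thus \eqref{eq:curl} may be checked separately on each half, where it follows from the symmetry noted above. For $\varphi\in C_c^\infty(U,\R^\ell)$ and $\varphi^*(z)=\varphi(\bar z)$, we have
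\[
\int_UX\cdot\nabla\varphi=\int_{D^+}\nabla u\cdot\nabla(\varphi+J\varphi^*)-\int_{D^+}(\nabla J\cdot\nabla u)\cdot\varphi^* .
\]
The field $\varphi+J\varphi^*$ is tangent to $K$ on $\R$. Applying \eqref{eq:amb} to it gives the first equation in \eqref{eq:sys}.
\end{proof}

Call a disk $D_r(x)$ \emph{good} if $D_{32r}(x)\subset D$ and
\[
\eta:=\|\nabla u\|_{L^2(D_{32r}(x))}+\kappa(32r)\le\epsilon_0 .
\]
The constant $\epsilon_0=\epsilon_0(N,K)>0$ is fixed by the next proposition and Lemma \ref{lem:hopf}. The decay argument below is in the style of \cite{RS,ST}.

\begin{prop}\label{prop:eps}
If $D_r(x)$ is good, then Lemma \ref{lem:reflect} applies on $D_{4r}(x)$, and
\begin{equation}\label{eq:kato}
\int_{D_s(y)}\frac{|\nabla u(z)|}{|z-y|}\,dz\le C\Big(\frac{\eta}{\log(2r/s)}+\kappa(s)\Big)\qquad\text{for }y\in D_{2r}(x),\ 0<s\le r.
\end{equation}
In particular, $\osc_{D_r(x)}u\le C\eta$, and $u$ has a modulus of continuity on $D_r(x)$ that depends only on $r$ and an upper bound for the function $\kappa$.
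\end{prop}

\begin{proof}
\textbf{Step 1.} Suppose that Lemma \ref{lem:reflect} applies on $D_\rho(y)$, and that $\|\nabla u\|_{L^2(D_\rho(y))}\le\epsilon_0$. Put $p(s)=\|\nabla u\|_{*,D_s(y)}$. We claim that, for a fixed $\lambda\in(0,\frac14)$,
\begin{equation}\label{eq:decay}
p(\lambda s)\le\tfrac12p(s)+C\|f\|_{L^1(D_s(y))}\qquad(0<s\le\rho).
\end{equation}
We may assume $D_s(y)=D$. Take $S,\xi$ from Lemma \ref{lem:gauge}, and put $Y=SG$. Then
\[
2\db Y=\dv(SX)-i\curl(SX)=\nabla^\perp\xi\cdot SQ\nabla\widehat u+S\widehat f-i\{SQ,\widehat u\}.
\]
Let $\chi_0\in C_c^\infty(D_{3/4})$ equal $1$ on $D_{1/2}$, and let $Y_1=\mathcal C(\chi_0\db Y)$. Suppose $Z\subset D$ and $|\varrho|\le\mathbf 1_Z$. Then $\varphi=\chi_0\mathcal C\varrho$ satisfies $\|\varphi\|_{L^\infty}+\|\nabla\varphi\|_{L^2}\le C|Z|^{1/2}$. Lemma \ref{lem:jac}, applied to the entries of the two Jacobian terms, gives
\[
\Big|\int Y_1\cdot\varrho\Big|=\Big|\int\db Y\cdot\varphi\Big|\le C|Z|^{1/2}\big(\epsilon_0p(1)+\|f\|_{L^1(D)}\big).
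\]
Hence $\|Y_1\|_{*,D}\le C(\epsilon_0p(1)+\|f\|_{L^1(D)})$. As $Y-Y_1$ is holomorphic in $D_{1/2}$, we also have $\|Y-Y_1\|_{*,D_\lambda}\le C\lambda\|Y-Y_1\|_{*,D}$. Since $|Y|=|\nabla u|$, we obtain \eqref{eq:decay} when $\lambda$ and $\epsilon_0$ are small.

Integrate \eqref{eq:decay} against $ds/s$ over $(s_0,\rho)$, absorb the first term on the right, and let $s_0\to0$. This gives the second of the inequalities
\begin{equation}\label{eq:dini}
\int_{D_\rho(y)}\frac{|\nabla u(z)|}{|z-y|}\,dz\le Cp(\rho)+C\int_0^\rho p(s)\frac{ds}s\le C\big(p(\rho)+\kappa(\rho)\big).
\end{equation}
The first follows from Fubini's theorem. Recall also that at a Lebesgue point $y$, the mean $u_{y,\rho}$ of $u$ over $D_\rho(y)$ satisfies
\begin{equation}\label{eq:mean}
|u(y)-u_{y,\rho}|\le C\int_{D_\rho(y)}\frac{|\nabla u(z)|}{|z-y|}\,dz .
\end{equation}

\textbf{Step 2.} Suppose that we are in the boundary case and $D_{4r}(x)$ meets $\R$. Let $y\in D_{4r}(x)$ be a Lebesgue point with $\rho=|\im y|>0$. Step 1 applies on $D_\rho(y)$ without reflection, so $|u(y)-u_{y,\rho}|\le C\eta$. The function $\dist(u,K)$ vanishes on $\R$. By Poincar\'e's inequality, its mean over $D_{2\rho}(\re y)\subset D_{32r}(x)$ is at most $C\eta$, and so is the mean of $|u-u_{y,\rho}|$ over $D_\rho(y)$. Thus $\dist(u(y),K)\le C\eta$. Hence Lemma \ref{lem:reflect} applies on $D_{4r}(x)$ in all cases.

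\textbf{Step 3.} Let $y\in D_{2r}(x)$. Since $p$ is nondecreasing, \eqref{eq:dini} with $\rho=2r$ gives $p(s)\log(2r/s)\le C\eta$. Then \eqref{eq:dini} with $\rho=s$ gives \eqref{eq:kato}. The last assertions follow from \eqref{eq:mean}, Poincar\'e's inequality, and the fact that $y\mapsto u_{y,s}$ is Lipschitz with constant $C/s$.
\end{proof}

\section{Some basic analytic properties}\label{sec:basic}

We keep the setting of Section \ref{sec:reg}. The first lemma replaces the Pohozaev identity. Its proof adapts \cite[Lemmas 3.3 and 4.2]{WWZ}, with \eqref{eq:kato} in place of a Lorentz space bound for the connection.

\begin{lem}\label{lem:hopf}
If $D_r(x)$ is good and $\varphi\in C_c^1(D_{r/2}(x))$, then
\[
\Big|\int\phi(u)\,\db\varphi\Big|\le C\|\nabla\varphi\|_{L^\infty}\|f\|_{L^1(D_r(x))}.
\]
\end{lem}

\begin{proof}
Rescale so that $D_r(x)=D$, and put $\Theta=\frac12(\Omega_1+i\Omega_2)\mathbf 1_D$. By \eqref{eq:kato},
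\[
\sup_{y\in\C}\int\frac{|\Theta(z)|}{|z-y|}\,dz\le C\epsilon_0 .
\]
For small $\epsilon_0$, the equation $B=I+\mathcal C(\Theta B)$ therefore has a matrix solution with $\|B\|_{L^\infty(\C)}\le C$. It lies in $W^{1,2}_{loc}$, satisfies $\db B=\Theta B$, and tends to $I$ at infinity. Since $\Theta^T=-\Theta$, the matrix $B^TB$ is entire, and hence equals $I$. So $Y=B^TG$ satisfies
\[
Y\cdot Y=\phi(u),\qquad\db Y=\tfrac12B^T\widehat f\qquad\text{in }D.
\]
The product rule used here is justified by mollifying $B$.

Let $Y_1=\frac12\mathcal C(\mathbf 1_DB^T\widehat f)$. Then $\|Y_1\|_{L^1(D)}\le C\|f\|_{L^1(D)}$, and
\[
\|Y_1\|^2_{L^2(D)}\le C\int_D\int_D|f(y)||f(z)|\log\frac4{|y-z|}\,dy\,dz\le C\kappa(4)\|f\|_{L^1(D)}.
\]
The function $Y_0=Y-Y_1$ is holomorphic, and its $L^1(D)$ norm is at most $C$. Thus $|Y_0|\le C$ on $D_{1/2}$. It follows that $\phi(u)-Y_0\cdot Y_0=2Y_0\cdot Y_1+Y_1\cdot Y_1$ has $L^1(D_{1/2})$ norm at most $C\|f\|_{L^1(D)}$. Since $Y_0\cdot Y_0$ is holomorphic, the lemma follows.
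\end{proof}

The two moments of the Hopf differential that we shall follow are
\[
F(x,r)=\int\phi(u)\,\db\chi_{x,r},\qquad P(x,r)=\int(z-x)\,\phi(u)\,\db\chi_{x,r}.
\]
For a holomorphic $\phi(u)$ on an annulus, they are $-\pi$ times the coefficients of $(z-x)^{-1}$ and $(z-x)^{-2}$. The second moment controls the energy through a three annuli inequality. This method goes back to \cite{QT}; see \cite{LQ} for a recent general treatment.

\begin{lem}\label{lem:three}
For each $\gamma\in(0,1)$ there are $L>1$, $\eta_0>0$ and $C_\gamma$ with the following property. Let
\[
A_j=D_{e^{(j+1)L}r}(x)\setminus D_{e^{jL}r}(x),\qquad I_j=\int_{A_j}|\nabla u|^2,\qquad A=A_{-1}\cup A_0\cup A_1\subset D .
\]
In the boundary case, assume that $x\in\R$ or $A\cap\R=\emptyset$. If $\osc_Au\le\eta_0$, then
\[
I_0\le\tfrac14e^{-2\gamma L}(I_{-1}+I_1)+C_\gamma\big(|P(x,r)|+\|f\|_{L^1(A)}\big).
\]
\end{lem}

\begin{proof}
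We use $x$ as the origin and take $r=1$. Lemma \ref{lem:reflect} applies on $A$ with $d\le\eta_0$. Let $H$ be the harmonic map into $\R^\ell$ with the boundary values of $\widehat u$ on $\partial A$. By the maximum principle, $|\widehat u-H|\le C\eta_0$. Put $I=I_{-1}+I_0+I_1+\|f\|_{L^1(A)}$. Testing \eqref{eq:sys} with $\widehat u-H$ gives
\[
\int_A|\nabla(\widehat u-H)|^2=\int_A(\nabla\widehat u-X)\cdot\nabla(\widehat u-H)-\int_A(\Omega\cdot X+\widehat f)\cdot(\widehat u-H)\le C\eta_0I.
\]
So $\|X-\nabla H\|^2_{L^2(A)}\le C\eta_0I$. Hence $I_j$ and $P$ differ from the corresponding quantities $I_j^H$ and $P^H$ for $H$ by at most $C\sqrt{\eta_0}\,I$, with $C$ independent of $L$.

Write $2z\partial_zH=\sum_{k\in\mathbb Z}a_kz^k$. The vector $a_0$ is real, since $H$ is single valued. We have
\[
I_j^H=2\pi\sum_k|a_k|^2\int_{jL}^{(j+1)L}e^{2kt}dt,\qquad P^H=-\pi\Big(|a_0|^2+2\sum_{k\ge1}a_k\cdot a_{-k}\Big).
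\]
The terms with $k\ne0$ contribute at most $e^{-2L}(I^H_{-1}+I^H_1)$ to $I_0^H$. Moreover, $|a_0|^2\le\pi^{-1}|P^H|+\sum_{k\ne0}|a_k|^2e^{2kt}$ for every $t$. Therefore $I_0^H\le2e^{-2L}(I_{-1}^H+I_1^H)+2L|P^H|$, and
\[
I_0\le2e^{-2L}(I_{-1}+I_1)+2L|P|+CL\sqrt{\eta_0}\,I .
\]
Choose first $L$ and then $\eta_0$ so that $2e^{-2L}$ and $CL\sqrt{\eta_0}$ are at most $\frac1{16}e^{-2\gamma L}$.
\end{proof}

\section{Energy identity and no neck property}\label{sec:neck}

Let $u_n$ be as in Theorem \ref{thm:main}, and put $\omega(r)=|\log r|^{-\alpha}$. In a conformal chart, with the conventions of Section \ref{sec:reg}, we have for small $r$
\[
\|f_n\|_{L^1(D_r(x))}\le C\omega(r),\qquad\kappa_n(r)\le C|\log r|^{1-\alpha}.
\]
From now on constants may depend on the sequence, but not on $n$. We pass to subsequences freely and often omit the index $n$.

A \emph{scale} is a sequence $a=(x_n^a,\lambda_n^a)$ with $x_n^a\to0$ in $\C$ and $0<\lambda_n^a\to0$. In the boundary case we may assume that either $|\im x^a|/\lambda^a\to\infty$ or, after a bounded change of center in rescaled coordinates, $x^a\in\R$.

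\begin{lem}\label{lem:compact}
Along a subsequence, $v_n(z)=u_n(x^a+\lambda^az)$ converges weakly in $W^{1,2}_{loc}(\C)$ to a map $w^a$. It converges in $W^{1,2}\cap C^0$ on compact sets outside a finite set $\Sigma^a$, at whose points the energy concentrates. The same convergence holds for $u_n$ itself on $M$. In the boundary case with $x^a\in\R$, the map $w^a$ is the even extension of a harmonic disk with free boundary on $K$. Otherwise it is a harmonic sphere. If $w^a$ is not constant, then $\int_\C|\nabla w^a|^2>\epsilon_0^2$.
\end{lem}

\begin{proof}
Let $\nu$ be a weak limit of $|\nabla v_n|^2dx$, and let $\Sigma^a$ be the set of its atoms of mass at least $\epsilon_0^2/4$. Every other point is the center of a disk which is good for all large $n$. On it $v_n$ converges uniformly, by Proposition \ref{prop:eps}, and so do $\widehat v_n$ and $Q_n$. Let $\widehat v=\lim\widehat v_n$. Test \eqref{eq:sys} with $\varphi(\widehat v_n-\widehat v)$, where $\varphi\geq0$ is a cut-off. The right-hand side of \eqref{eq:sys} is bounded in $L^1$, so weak convergence gives
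\[
\int\varphi\,Q_n\nabla(\widehat v_n-\widehat v)\cdot\nabla(\widehat v_n-\widehat v)\to0 .
\]
As $|Q_n-I|\le\frac12$, the convergence is strong. This argument also applies to $u_n$.

Let $\Pi(y)$ be the projection onto $T_yN$, and let $\Pi^K$ be a smooth extension to $N$ of the projection onto $TK$. Suppose $\varphi$ is a test field for $w^a$ with compact support outside $\Sigma^a$. Then
\[
\varphi_n=\Pi(v_n)\big(\varphi+(\Pi^K(v_n)-\Pi^K(w^a))\varphi\big)
\]
is a test field for $v_n$, and $\varphi_n\to\varphi$ in $W^{1,2}\cap L^\infty$. The rescaled tension fields tend to $0$ in $L^1_{loc}$. So $w^a$ satisfies \eqref{eq:weak} with zero tension outside $\Sigma^a\cup\{\infty\}$. Points have zero capacity, so the equation holds on the whole sphere or disk, and Theorem \ref{thm:reg} applies. If $\int_\C|\nabla w^a|^2\le\epsilon_0^2$, then \eqref{eq:kato} with $f=0$ and $r\to\infty$ shows that $w^a$ is constant.
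\end{proof}

This gives the limit $u_0$ and the finite set $\mathcal S$. The same test fields prove the last sentence of Theorem \ref{thm:main}. We now fix a point of $\mathcal S$ and a chart centered there that contains no other point of $\mathcal S$.

\medskip
\noindent\textbf{The bubble tree.} Along a subsequence, two scales $a,b$ are in one of three relations:
\begin{itemize}
\item \emph{equivalent}, if $\lambda^a/\lambda^b+\lambda^b/\lambda^a+|x^a-x^b|/\lambda^b$ is bounded;
\item \emph{nested}, say $a\prec b$, if $\lambda^a/\lambda^b\to0$ and $(x^a-x^b)/\lambda^b$ has a finite limit, the \emph{position} of $a$ in $b$;
\item \emph{separated}, if $|x^a-x^b|/(\lambda^a+\lambda^b)\to\infty$.
\end{itemize}
We identify equivalent scales. We also use the \emph{root} $o=(0,1)$, with $w^o=u_0$ and $\Sigma^o=\{0\}$. A scale $a\neq o$ is a \emph{bubble scale} if $w^a$ is not constant.

Every $p\in\Sigma^b$ is the position of a bubble scale $a\prec b$. To see this, work in the coordinates of $b$ and choose $\rho$ with $\nu(\overline{D_{2\rho}(p)}\setminus\{p\})<\epsilon_0^2/8$. Among the disks with center in $\overline{D_\rho(p)}$ on which $\int|\nabla v_n|^2=\epsilon_0^2/8$, take one of least radius. These disks shrink to $p$. They define a scale without concentration points, and its limit is not constant.

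Inequivalent bubble scales carry asymptotically disjoint amounts of energy. By Lemma \ref{lem:compact} there are at most $C(N,K)\Lambda$ of them. After finitely many extractions, we therefore have a finite family of bubble scales to which no further subsequence adds a new one. In the boundary case this family is invariant under conjugation.

The \emph{vertices} of the tree are the root, the bubble scales, and the scales $(x^a,|x^a-x^{a'}|)$ for separated bubble scales $a,a'$. The vertices above a given vertex are totally ordered by $\prec$, so each vertex $a\ne o$ has a \emph{parent}. The \emph{height} of $a$ is the number of vertices in a longest chain with top $a$. The \emph{number of generations} is the largest height of a vertex other than the root.

\begin{lem}\label{lem:tree}
The children of a vertex $b$ have distinct positions, and these form the set $\Sigma^b$. If $a$ is a child of $b$, and $e^a(r)=\int_{D_{2r}(x^a)\setminus D_r(x^a)}|\nabla u_n|^2$, then
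\begin{equation}\label{eq:small}
\lim_{R\to\infty}\ \limsup_{n\to\infty}\ \sup_{R\lambda^a\le r\le\lambda^b/R}e^a(r)=0 .
\end{equation}
In the boundary case, either $x^a\in\R$ or $\lambda^b\le C|\im x^a|$. The number of generations is at most $C(N,K)\Lambda$.
\end{lem}

\begin{proof}
Each vertex is a bubble scale or lies above one. Hence, if two vertices $a,a'$ are separated, then $(x^a,|x^a-x^{a'}|)$ is a vertex above both. If $b$ is the parent of $a$, it follows that $\lambda^b\le C|x^a-x^{a'}|$. Taking for $a'$ another child of $b$ shows that the positions are distinct. Taking for $a'$ the conjugate of $a$ gives $\lambda^b\le C|\im x^a|$. Energy concentrates at the position of each child. Conversely, each point of $\Sigma^b$ is the position of a bubble scale, and hence of a child.

Suppose \eqref{eq:small} fails. Then, along a subsequence, there is a scale $c=(x^a,r_n)$ with $a\prec c\prec b$ and $e^a(r_n)\ge\mathrm{const}>0$. Either $c$ is a bubble scale, or $\Sigma^c$ contains a point other than $0$. In both cases we find a bubble scale that has the same position in $b$ as $a$, but is neither $a$ nor below $a$. This contradicts the first assertion.

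Finally, each vertex $c\neq o$ in a maximal chain is either a bubble scale or has a child outside the chain, at or below which lies a bubble scale. The bubble scales so obtained are distinct.
\end{proof}

The main estimate is the following.

\begin{prop}\label{prop:neck}
Let $\gamma\in(\frac12,1)$, $\theta=(2\gamma-1)/3$ and $\omega_k=\omega^{\theta^{k-1}}$. There are $R$ and $C$ such that, for each vertex $a$ of height $k$ with parent $b$, and all large $n$,
\begin{equation}\label{eq:neck}
e^a(r)\le C\Big(\omega_k(r)+\Big(\frac r{\lambda^b}\Big)^{2\gamma}+\Big(\frac{\lambda^a}r\Big)^{2\gamma}\Big)\qquad\text{for }R\lambda^a\le r\le\lambda^b/R .
\end{equation}
\end{prop}

\begin{proof}
Take $L$ and $\eta_0$ from Lemma \ref{lem:three}. By Lemma \ref{lem:tree} and Proposition \ref{prop:eps}, we can fix $R$ so large that the following holds for large $n$ on each enlarged neck
\[
e^{-3L}R\lambda^a\le|z-x^a|\le e^{3L}\lambda^b/R .
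\]
The disks $D_{|y-x^a|/100}(y)$ centered in it are good, and the hypotheses of Lemma \ref{lem:three} hold for the annuli about $x^a$ contained in it. We also require that, for $b\ne o$, the disks $D_{3/R}(p)$, $p\in\Sigma^b$, are disjoint and contained in $D_{R/2}$. Write $P^a(r)=P(x^a,r)$ and $F^a(r)=F(x^a,r)$, and put
\[
\mathcal M^a=|P^a(R\lambda^a)|+\lambda^a|F^a(R\lambda^a)| .
\]
We shall prove, by induction on the height $k$ of $a$, that
\begin{equation}\label{eq:ind}
\mathcal M^a\le C\omega_k(\lambda^a),
\end{equation}
and we shall see that this implies \eqref{eq:neck}. Note that $\omega\le\omega_k\le\omega_{k+1}$ for small $r$.

\textbf{Step 1: Variation of the moments.} Let $R\lambda^a\le r\le r'\le\lambda^b/R$. For $j=0,1$, the function $\varphi_j=(z-x^a)^j(\chi_{x^a,r'}-\chi_{x^a,r})$ is supported in $r\le|z-x^a|\le2r'$. Cover this annulus by disks $D_{|y-x^a|/200}(y)$ whose doubles have bounded overlap, and take a subordinate partition of unity. Each piece of $\varphi_j$ has gradient at most $C|y-x^a|^{j-1}\le Cr^{j-1}$. Summing Lemma \ref{lem:hopf} over the pieces gives
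\begin{equation}\label{eq:var}
|P^a(r')-P^a(r)|+r|F^a(r')-F^a(r)|\le C\|f_n\|_{L^1(D_{3r'}(x^a))}\le C\omega(r').
\end{equation}

For a vertex $b\ne o$, consider next
\[
\varphi=\chi_{x^b,R\lambda^b}-\sum_a\chi_{x^a,\lambda^b/R},
\]
where $a$ runs over the children of $b$. In the coordinates of $b$, its support lies in a fixed compact subset of $\C\setminus\Sigma^b$. So it is covered by a bounded number of disks of radius comparable to $\lambda^b$ whose doubles are good. Apply Lemma \ref{lem:hopf} in the same way to $\varphi$ and $(z-x^b)\varphi$. Since $|x^a-x^b|\le C\lambda^b$, we get
\begin{equation}\label{eq:body}
\mathcal M^b\le C\omega(\lambda^b)+C\sum_a\big(|P^a(\lambda^b/R)|+\lambda^b|F^a(\lambda^b/R)|\big).
\end{equation}
This proves \eqref{eq:ind} for vertices of height $1$.

\textbf{Step 2: \eqref{eq:ind} implies \eqref{eq:neck}.} By \eqref{eq:ind} and \eqref{eq:var},
\begin{equation}\label{eq:P}
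|P^a(r)|\le C\omega_k(r)\qquad(R\lambda^a\le r\le\lambda^b/R).
\end{equation}
Put $r_j=e^{jL}R\lambda^a$ and $q=e^{-2\gamma L}$. Let $j_*$ be the first index with $r_{j_*}\ge\lambda^b/R$, and let $I_j$ be the integral of $|\nabla u_n|^2$ over $r_j\le|z-x^a|\le r_{j+1}$. Lemma \ref{lem:three} gives
\[
I_j\le\tfrac q4(I_{j-1}+I_{j+1})+C_1\omega_k(r_j)\qquad(0<j<j_*).
\]
If $R$ was chosen large, then $\omega_k(r_{j\pm1})\le q^{-1}\omega_k(r_j)$. So
\[
\bar I_j=I_0q^j+I_{j_*}q^{j_*-j}+2C_1\omega_k(r_j)
\]
satisfies the opposite inequality. The differences $d_j=I_j-\bar I_j$ satisfy $d_j\le\frac q4(d_{j-1}+d_{j+1})$ and $d_0,d_{j_*}\le0$. Hence they have no positive maximum, and \eqref{eq:neck} follows.

\textbf{Step 3: The cube root.} Assume \eqref{eq:ind} for $a$, and suppose $b\ne o$. Put $\delta=\omega_k(\lambda^b)$, which tends to $0$, and $\mu=\lambda^a/\lambda^b$. We claim that
\begin{equation}\label{eq:F}
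\lambda^b|F^a(\lambda^b/R)|\le C\delta^\theta=C\omega_{k+1}(\lambda^b).
\end{equation}
If $\mu\ge\delta^{2/3}$, use \eqref{eq:var} with $r=R\lambda^a$, together with \eqref{eq:ind}. The left-hand side of \eqref{eq:F} is then at most $C\delta/\mu\le C\delta^{1/3}$.

If $\mu<\delta^{2/3}$, the radius $r=\delta^{1/3}\lambda^b$ lies in $[R\lambda^a,\lambda^b/R]$ for large $n$. By definition, $r|F^a(r)|\le Ce^a(r)$. Hence \eqref{eq:var} and \eqref{eq:neck} give
\[
\lambda^b|F^a(\lambda^b/R)|\le C\delta^{-1/3}\big(e^a(r)+\omega(\lambda^b)\big)\le C\delta^{-1/3}\big(\delta+\delta^{2\gamma/3}\big)\le C\delta^\theta .
\]

Now let $b\neq o$ have height $k+1$. Its children have height at most $k$. Inserting \eqref{eq:P} and \eqref{eq:F} into \eqref{eq:body} proves \eqref{eq:ind} for $b$. This completes the induction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Only (1) and (2) remain. Put $s=1$ in case (1) and $s=\frac12$ in case (2). Since $\theta\to\frac13$ as $\gamma\to1$, we can choose $\gamma$ so that $\beta=\alpha\theta^{m-1}$ satisfies $\beta s>1$. Let $R'\ge R$, and sum \eqref{eq:neck} over the radii $r=2^jR'\lambda^a\le\lambda^b/R'$, $j\geq0$. We obtain, uniformly for large $n$,
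\begin{equation}\label{eq:sum}
\sum_re^a(r)^s\le C(\log R')^{1-\beta s}+CR'^{-2\gamma s}\longrightarrow0\qquad\text{as }R'\to\infty .
\end{equation}

For $s=1$, this says that the necks $D_{\lambda^b/R'}(x^a)\setminus D_{R'\lambda^a}(x^a)$ carry no energy in the limit. By Lemmas \ref{lem:compact} and \ref{lem:tree}, the complement of the necks consists of regions on which the rescaled maps converge strongly to the maps $w^a$. Hence
\[
\lim_{n\to\infty}\int_{D_{1/2}}|\nabla u_n|^2=\int_{D_{1/2}}|\nabla u_0|^2+\sum_{a\ne o}\int_\C|\nabla w^a|^2 .
\]
In the boundary case we divide by two. A bubble scale with real center then contributes one disk, and a conjugate pair contributes one sphere. Summing over $\mathcal S$ proves (1).

For $s=\frac12$, let $u_n^*(r)$ be the mean of $u_n$ on $\partial D_r(x^a)$. Then $|u_n^*(r')-u_n^*(r)|\le Ce^a(r)^{1/2}$ for $r\le r'\le2r$. By \eqref{eq:small} and Proposition \ref{prop:eps}, the oscillation of $u_n$ on the individual circles of the neck tends to $0$ uniformly, as $n\to\infty$ and then $R'\to\infty$. Together with \eqref{eq:sum}, this gives
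\[
\lim_{R'\to\infty}\ \limsup_{n\to\infty}\ \osc\big(u_n;\,D_{\lambda^b/R'}(x^a)\setminus D_{R'\lambda^a}(x^a)\big)=0 .
\]
For $b=o$ it follows that $u_0$ is continuous at the blow-up point. For every $a\neq o$ it follows that $w^a(\infty)$ is the value of $w^b$ at the position of $a$. The vertices that are not bubble scales, other than the root, carry constant maps. This proves (2).
\end{proof}

\section{Sharpness of the exponents}\label{sec:sharp}

Fix $m\ge1$. For small $\ve>0$ we construct a map from $\C$ that is exactly harmonic except on the bubbles of the last generation. Its Hopf differential is a multiple of
\[
\Phi=\frac{\ve\,dz^2}{z^2-1},
\]
cut off near the poles. The double pole of $\Phi$ at infinity produces a geodesic neck of speed proportional to $\sqrt\ve$. The simple poles are cut off at a scale where their residues have size $\ve^{3^{m-1}}$. Put
\[
\ve_j=\ve^{3^{j-1}},\qquad\rho_j=\ve_j/\ve\qquad(1\le j\le m).
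\]

The tree will have components $k=1,\dots,2m-1$. Component $1$ has generation $1$, coordinate $z_1=z$, marked points $\pm1$, and \emph{body}
\[
Z_1=\{|z|\le4,\ |z-1|\ge\tfrac14,\ |z+1|\ge\tfrac14\}.
\]
For $2\le j\le m$, the components $k=2j-2$ and $k=2j-1$ have generation $j$. Their coordinates are $z_k=(z-1)/\rho_j$ and $z_k=(-z-1)/\rho_j$, respectively. Each has marked point $0$ and body $Z_k=\{1\le|z_k|\le2\}$. The parent of $2$ and of $3$ is $1$, and the parent of $k\ge4$ is $k-2$.

\medskip
\noindent\textbf{Step 1: A map $W:\C\to\R^3$.} The basic piece is the harmonic annulus
\[
U(\xi)=\Big(\frac12\re\xi+\log|\xi|,\ \im\Big(\frac1\xi-\frac\xi2\Big),\ -\re\frac1\xi\Big),\qquad\xi\ne0 .
\]
Its Hopf differential is $d\xi^2/\xi$, because
\[
\phi(U)=\Big(\frac12+\frac1\xi\Big)^2-\Big(\frac12+\frac1{\xi^2}\Big)^2+\frac1{\xi^4}=\frac1\xi .
\]
On $|z-1|\le\frac12$, define the holomorphic function $\zeta=\frac12(z-1)+\cdots$ by $z=\cosh(2\sqrt\zeta)$. Then $\Phi=\ve\,d\zeta^2/\zeta$. With $\mathbf e=(1,0,0)$, the maps
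\[
W_0=\sqrt\ve\,\log\big|z+\sqrt{z^2-1}\big|\,\mathbf e,\qquad W_j=\ve_j\,U\Big(\frac{\zeta}{\rho_j\ve_j}\Big)\quad(1\le j<m)
\]
are therefore harmonic, with Hopf differential exactly $\Phi$. Here $W_0$ is defined outside $[-1,1]$, with $\sqrt{z^2-1}\sim z$ at infinity.

Put $\zeta_j=\zeta/\rho_j$, and note that $\rho_{j+1}=\ve_j^2\rho_j$. As $\ve\to0$, we have, smoothly on compact sets of nonzero $\zeta_j$ and $\zeta_{j+1}$ respectively,
\begin{equation}\label{eq:ends}
W_j\to\tfrac12(\re\zeta_j,-\im\zeta_j,0),\qquad W_j\to\big(0,\im\zeta_{j+1}^{-1},-\re\zeta_{j+1}^{-1}\big).
\end{equation}
Let $\chi_1=\chi_{1,1/4}$, and $\chi_j=\chi_{1,\rho_j}$ for $j\ge2$. For $\re z\ge0$ set
\[
W=(1-\chi_{0,2})W_0+\sum_{j=1}^{m-1}(\chi_j-\chi_{j+1})W_j,\qquad\widetilde\Phi=(1-\chi_m)\Phi ,
\]
and extend both so that they are invariant under $z\mapsto-z$. These are smooth on $\C$ and have the following properties.
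\begin{itemize}
\item[(a)] Outside the bodies, $W$ is harmonic with Hopf differential $\widetilde\Phi$.
\item[(b)] In each coordinate $z_k$, both $W$ and $\widetilde\Phi$ converge smoothly away from the marked points as $\ve\to0$. This follows from \eqref{eq:ends}.
\item[(c)] $\widetilde\Phi$ is holomorphic except on the bodies of generation $m$. There it is $O(\ve_m)$ in $C^1$, in the coordinate $z_k$.
\item[(d)] There is $c=c(m)\ge1$ such that $|W|\le c/2$ on $|z|\le4$.
\end{itemize}
Also $W(\bar z)=\iota W(z)$, where $\iota$ changes the sign of the second coordinate.

\medskip
\noindent\textbf{Step 2: A holomorphic map $Y:\C\to S^2\times S^2$.} Identify $S^2$ with $\C\cup\{\infty\}$. For a small $t>0$, independent of $\ve$, put
\[
Y=(Y^1,Y^2),\qquad Y^1=\sum_{k\text{ of odd generation}}\frac{t^k}{z_k-5},\qquad Y^2=\sum_{k\text{ of even generation}}\frac{t^k}{z_k-5}.
\]
When component $k$ is under consideration, let $y'$ be the coordinate of the sphere factor in which its term occurs, and $y''$ the other coordinate. As $\ve\to0$, the map $Y=(Y',Y'')$ converges in the coordinate $z_k$, smoothly away from the marked points, to
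\[
\Gamma_k(z_k)=\Big(b_k+\frac{t^k}{z_k-5},\ p_k\Big).
\]
Here $b_k$ and $p_k$ are the sums of $t^i/(x_i-5)$ over the ancestors $i$ of $k$ whose generations have the same and the opposite parity, respectively, and $x_i$ is the marked point of $i$ that leads to $k$.

For small $t$ we claim that
\begin{equation}\label{eq:disj}
\Gamma_k(Z_k)\cap\Gamma_i(S^2)=\emptyset\qquad(i\ne k).
\end{equation}
If the two generations have the same parity, then $p_k$ and $p_i$ are different polynomials in $t$. Indeed, $p_1=0$, and otherwise the leading term of $p_k$ determines the parent and the marked point, hence $k$. If the parities differ, then at a common point $(z_k-5)^{-1}=t^{-k}(p_i-b_k)$. The coefficient of $t^k$ in $p_i-b_k$ is either $0$ or $(x_k-5)^{-1}$ for a marked point $x_k$. So as $t\to0$, the point $z_k$ tends to $5$, to $\infty$, or to a marked point. None of these lies in $Z_k$. This proves \eqref{eq:disj}, and we fix $t$.

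By \eqref{eq:disj}, there are compact neighborhoods $Z_k^+$ of $Z_k$ and $d>0$ such that the sets
\[
\mathcal N_k=\{y'\in\Gamma'_k(Z_k^+),\ |y''-p_k|\le2d\}
\]
are pairwise disjoint, and $\mathcal N_k$ misses $\Gamma_i(S^2)$ for $i\ne k$. Here $\Gamma_k'$ is the first component of $\Gamma_k$, and we take $Z_k^+$ to avoid $5$ and the marked points.

Consider any sequence $\ve\to0$ and any points $z$. Pass to a subsequence along which all $z_i$ converge in $S^2$. Let $k$ be the largest index with a finite limit, or $k=1$ if there is none. The formula for $Y$ shows that $Y(z)\to\Gamma_k(\lim z_k)$. Consequently, for small $\ve$, the set $Y^{-1}(\mathcal N_k)$ lies in a slightly larger neighborhood of $Z_k^+$. On this neighborhood $Y'$ is injective and $|Y''-p_k|<d$.

\medskip
\noindent\textbf{Step 3: Metrics on $N_0=S^2\times S^2\times T^3$.} Let $h_0$ be the standard metric, and let $\vartheta$ be the coordinate of $T^3=(\R/2\pi\mathbb Z)^3$. Fix a smooth map $\Xi:T^3\to\R^3$ that commutes with $\iota$ and satisfies $\Xi(\vartheta)=\vartheta$ for $|\vartheta|\le1$. Near $Z_k$, use $y'=Y'$ as the coordinate of the domain, and define
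\[
a_k(y')=\Delta_{y'}W,\qquad q_k(y')\,dy'^2=\tfrac12\big(\widetilde\Phi-\phi(W)\,dz^2\big).
\]
By (a), these are supported in $Y'(Z_k)$, and we extend them by zero. Put
\[
A^\ve=\sum_k\chi_{p_k,d}(y'')\,\big(a_k(y')\cdot\Xi(\vartheta)\big)\,|dy'|^2,\qquad B^\ve=\sum_k\chi_{p_k,d}(y'')\,\re\big(q_k(y')\,dy'^2\big).
\]
The $k$-th terms are supported in $\mathcal N_k\times T^3$. By (b), these tensors converge in $C^\infty$ to limits $A^0,B^0$. For small $\delta\in(0,1/c)$, independent of $\ve$, consider the metric and the map
\[
h^\ve=h_0+\delta A^\ve+\delta^2B^\ve,\qquad u^\ve=(Y,\delta W).
\]

We compute the tension field of $u^\ve$ with respect to $h^\ve$. If $z$ is outside the bodies, then $h^\ve=h_0$ near $u^\ve(z)$ by Step 2. Since $Y$ is holomorphic and $W$ is harmonic there, the tension field vanishes.

Near the image of $Z_k$, the factor with coordinate $y''$ splits off isometrically, and $Y''$ is holomorphic. So that component of the tension field vanishes. In the domain coordinate $y'$ we have $|\nabla Y'|^2=2$. Hence the $T^3$ component is
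\[
\delta\Delta W-\tfrac12\delta a_k|\nabla Y'|^2=0 .
\]
Only the component tangent to the $y'$ sphere remains. The Hopf differential of $u^\ve$ is
\[
\delta^2\phi(W)\,dz^2+2\delta^2q_k\,dy'^2=\delta^2\widetilde\Phi .
\]
Every smooth map satisfies $\db\phi(u)=2\langle\tau(u),\partial_zu\rangle$. As $Y'$ is a local diffeomorphism, this identity bounds the remaining component by $C|\db\widetilde\Phi|$. By (c), we conclude:
\begin{equation}\label{eq:tension}
\begin{gathered}
\tau(u^\ve)=0\ \text{ outside the bodies of generation $m$},\\
|\tau(u^\ve)|\le C\ve_m\ \text{ on these bodies, in the coordinate }z_k .
\end{gathered}
\end{equation}

\medskip
\noindent\textbf{Step 4: A single target.} Let $N=N_0\times S^1$, and let $s$ be the coordinate of $S^1$. Choose disjoint open intervals $I_m\subset S^1$, $m\geq1$. In $I_m$, choose distinct points $s_n$ converging monotonically to a point of $I_m$. Choose cut-offs $\beta_n$ with disjoint supports, equal to $1$ near $s_n$, and $\beta\in C_c^\infty(I_m)$ equal to $1$ on all these supports.

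Any given sequence of parameters $\ve\to0$ has a subsequence $\ve(n)$ along which $A^{\ve(n)}-A^0$ and $B^{\ve(n)}-B^0$ decay so fast that
\[
A_{m}=\beta(s)A^0+\sum_n\beta_n(s)\big(A^{\ve(n)}-A^0\big)
\]
and the analogous tensor $B_m$ are smooth on $N$. Do this for each $m$. Then choose $\delta=\delta_m$ so small that the series in
\[
h=h_0+ds^2+\sum_m\big(\delta_mA_m+\delta_m^2B_m\big)
\]
converges in $C^\infty$ and is as small as we wish. Near $s=s_n$ we have $h=h^{\ve(n)}+ds^2$. So \eqref{eq:tension} also holds for the map $(u^{\ve(n)},s_n)$ into $(N,h)$.

All our choices are compatible with conjugation. Thus $(y^1,y^2,\vartheta,s)\mapsto(\bar y^1,\bar y^2,\iota\vartheta,s)$ is an isometric involution of $N$, and our maps intertwine it with $z\mapsto\bar z$. Let
\[
K=\{y^1,y^2\in\R\cup\{\infty\},\ \vartheta^2=0\}\cong T^5 .
\]
This is a component of the fixed point set, so it is totally geodesic. Our maps send $\R$ into $K$. Their normal derivatives along $\R$ are reversed by the involution, and hence are orthogonal to $K$.

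\medskip
\noindent\textbf{Step 5: Maps from $M$.} Let $x\in D$, or $x\in D^+$ if $p\in\partial M$, be a conformal coordinate centered at $p$. Take $\ve=\ve(n)$ and $T=T_n\ge\ve^{-1/2}$, and substitute $z=e^Tx$. On $\frac14\le|x|\le\frac12$, the functions $Y$ and $W-\sqrt\ve\,T\mathbf e$ are $O(\sqrt\ve)$ in $C^2$. Define
\[
u_n=\Big(\chi(4x)Y,\ \ \delta\sqrt\ve\,T\mathbf e+\delta\chi(4x)\big(W-\sqrt\ve\,T\mathbf e\big),\ \ s_n\Big),
\]
extended by its constant value to the rest of $M$. This is a smooth map with free boundary on $K$.

Its tension field is bounded on $|x|\ge\frac14$. By \eqref{eq:tension}, on $|x|\le\frac14$ it has $L^1$ norm at most $C\ve_m$. Its size there is at most $C\ve_me^{2T}\rho_m^{-2}\le e^{3T}$ for large $n$. Hence, for every nondecreasing $\psi>0$,
\begin{equation}\label{eq:orlicz}
\int_M|\tau(u_n)|\,\psi(|\tau(u_n)|)\,dvol\le C+C\ve^{3^{m-1}}\psi(e^{3T}).
\end{equation}

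Each of the $2m-1$ components gives a bubble, since $\Gamma_k$ is not constant. On the neck between generations $j$ and $j+1$, with $r=|z\mp1|$, the explicit formulas give
\[
r|\nabla_zu^\ve|\le C\big(r/\rho_j+\ve_j+\rho_{j+1}/r\big).
\]
Since $\ve_j^2\log(\rho_j/\rho_{j+1})\to0$, these necks carry no energy in the limit. On the outer neck, where $|z|$ is large and $|x|\le\frac14$, we have
\[
|\nabla_zY|\le C|z|^{-2},\qquad|\nabla_zW|^2=\frac{\ve}{|z^2-1|}.
\]
So there are no other bubbles, and the tree has $m$ generations. If $\ve T$ is bounded, the energies are bounded. The limiting energy of the outer neck is $\pi\delta^2\lim\ve T$, or half of this if $p\in\partial M$. Along a subsequence, the limit map $u_0$ is constant, with $T^3$ component $\lim\delta\sqrt\ve\,T\mathbf e$.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:sharp}}]
Use \eqref{eq:orlicz} with $\psi(t)=\log^\alpha(2+t)$. For (1), take $T=1/\ve$ and $\alpha=3^{m-1}$. Then the right-hand side of \eqref{eq:orlicz} is bounded, and the outer neck retains energy at least $\pi\delta^2/2$.

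For (2), take $T=c/\sqrt\ve$ and $\alpha=2\cdot3^{m-1}$. The right-hand side of \eqref{eq:orlicz} is again bounded. The limit map has $\vartheta=\delta c\,\mathbf e$, with $\delta c<1$. By (d), all bubbles lie in $|\vartheta|\le\delta c/2$. So the union of the images is not connected.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:orlicz}}]
If (1) holds, the bound in (2) implies \eqref{eq:morrey} for every $\alpha$. Theorem \ref{thm:main} then gives (2) and (3).

If (1) fails, there are $m\geq1$ and $T_n\to\infty$ with $\psi(e^{3T_n})\le CT_n^{3^{m-1}}$. Carry out Step 4 for this $m$, starting from the sequence $\ve=1/T_n$, and use the corresponding $T_n$ in Step 5. The right-hand side of \eqref{eq:orlicz} is bounded, and no subsequence satisfies the energy identity. Starting instead from $\ve=c^2/T_n^2$, we obtain in the same way a sequence of which no subsequence has the no neck property. Thus (2) and (3) both fail.
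\end{proof}

\end{document}
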